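\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\def\le{\leqslant}
\def\ge{\geqslant}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cG}{\mathcal G}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{problem*}{Problem}
\newtheorem*{theoremA}{Theorem A}
\numberwithin{equation}{section}

\begin{document}

\title[Cyclic systems of congruences]{Counting Solutions of Cyclic
Systems of Congruences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For coprime nonzero integers $r\ge1$ and $s$, let $V_n(r,s)$ count the
sets of $n$ integers $x_i$, coprime to $s$ and with $|x_i|\ge2$, such
that $rx_1\cdots x_n/x_i\equiv s\pmod{x_i}$ for all $i$. Let
$U_n(r,s)$ count those in which every $x_i$ is positive. Lagarias
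showed that $U_n(r,s)$ is finite, and that $V_n(r,s)$ is finite for
$r\ge2$. He asked for estimates of the number of solutions.

We prove the following:\\
1) if $r\ge3$ is odd, then $V_n(r,\pm1)\ge\exp(\exp(c\sqrt n))$ for all
large $n$, where $c>0$ is an absolute constant;\\
2) for every $r$, the number $U_n(r,\pm1)$ grows at least
exponentially;\\
3) $V_n(1,s)$ is infinite if and only if $n$ is even or $s$ is odd.
This answers a second question of Lagarias.
\end{abstract}

\maketitle

\section{Introduction}

Let $r\ge1$ and $s\ne0$ be coprime integers. We consider the cyclic
system
\begin{equation}\label{sys}
r\,\frac{x_1\cdots x_n}{x_i}\equiv s\pmod{x_i}\quad(1\le i\le n),
\qquad |x_i|\ge2,\quad (x_1\cdots x_n,s)=1.
\end{equation}
The terms of a solution are pairwise coprime. Hence the congruences
amount to a single condition on unit fractions,
\begin{equation}\label{unit}
r\Big(\frac1{x_1}+\cdots+\frac1{x_n}\Big)-\frac s{x_1\cdots x_n}\in\Z .
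\end{equation}

Two cases have a long history. The positive solutions with $r=s=1$ are
the Giuga sequences of Borwein, Borwein, Borwein and Girgensohn
\cite{BBBG}. Those with $r=1$ and $s=-1$ occur in the work of Brenton
and Hill \cite{BH} on surface singularities. They also occur in
Zn\'am's problem, which requires each $x_i$ to be a proper divisor of
$x_1\cdots x_n/x_i+1$. Sun \cite{Sun} solved Zn\'am's problem for every
$n\ge5$, Cao and Jing \cite{CJ} obtained at least $39$ solutions for
every $n\ge12$, and Brenton and Bruner \cite{BB} found some $500$
infinite sequences of solutions. (We rely on secondary accounts of
these three papers.) Every solution can be lengthened by one term, so
for $r=1$ and $s=\pm1$ these results give a lower bound for the number
of positive solutions of \eqref{sys} that is linear in $n$.

The general system was studied by Lagarias \cite{Lag}. He proved that
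it has only finitely many positive solutions. For $r\ge2$ he proved
finiteness even when both signs are allowed, with
\begin{equation}\label{size}
|x_i|\le (r(n+1))^{2^{n-1}}+|s|.
\end{equation}
He left it as an open problem to estimate the number of solutions for
given $r$ and $s$. In the cases where this number is finite, we know of
no published lower bound that grows faster than a polynomial in $n$.

For $r=1$ there can be infinitely many solutions of mixed sign.
Lagarias \cite[Theorem 1.2]{Lag} found an integer $M_n$, a product of
terms of Sylvester's sequence $2,3,7,43,\ldots$, such that this happens
whenever $(s,M_n)=1$. He determined the least admissible $M_n$ for
$n=2,3$, and suggested that in general it might be $(2,n+1)$.

Much more is known about $\sum1/x_i=1$ when no coprimality is imposed.
S\'andor \cite{Sandor}, and Chen, Elsholtz and Jiang \cite{CEJ} for odd
denominators, proved superexponential lower bounds. These were improved
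by Konyagin \cite{Kon} and Elsholtz \cite{Els}, and doubly exponential
growth in the unrestricted case is obtained in the recent preprint
\cite{OAI}. The method of \cite{CEJ} is to split the last denominator
repeatedly, while making sure that it acquires more and more divisors.
We use the same principle. However, the usual splittings of $1/u$
produce denominators with large common factors, which \eqref{sys}
forbids. We have to work with the divisors of $u^2-1$ instead of those
of $u$, and the main difficulty is that these are not inherited from one
step to the next.

\section{Statement of results}

Let $V_n(r,s)$ be the number of solutions of \eqref{sys}, and let
$U_n(r,s)$ be the number of positive solutions. The order of the terms
is disregarded. Lagarias also permits terms equal to $\pm1$, so our
lower bounds hold for his counting functions as well.

Our main result is the following.

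\begin{theorem}\label{thm1}
There is an absolute constant $c>0$ such that, if $r\ge3$ is odd and
$s=\pm1$, then
$$V_n(r,s)\ge\exp(\exp(c\sqrt n))\qquad\text{for all } n\ge n_0(r).$$
\end{theorem}

For positive solutions we obtain a smaller bound, which holds for every
$r$.

\begin{theorem}\label{thm2}
For every $r\ge1$ there is a constant $c_r>1$ such that, if $s=\pm1$,
then
$$U_n(r,s)\ge c_r^{\,n}\qquad\text{for all } n\ge n_0(r).$$
\end{theorem}

The next theorem settles the question about $M_n$.

\begin{theorem}\label{thm3}
Let $n\ge2$ and $s\ne0$. Then $V_n(1,s)$ is infinite if and only if $n$
is even or $s$ is odd. Thus the least admissible value of $M_n$ is
$(2,n+1)$.
\end{theorem}

Theorems \ref{thm1} and \ref{thm2} fall short of giving the exact order
of growth. For odd $r\ge3$, Theorem \ref{thm1} and \eqref{size} show
that
$$\sqrt n\ll\log\log V_n(r,\pm1)\ll n .$$
The following questions remain open.

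\begin{problem*}
What is the order of $\log\log V_n(r,\pm1)$ for $r\ge2$? Does
$U_n(r,\pm1)$ grow faster than every exponential function of $n$?
\end{problem*}

\section{Proof of Theorem \ref{thm1}}

An \emph{expansion} of a nonzero integer $u$ is a list
$(x_1,\ldots,x_k)$ of integers with $|x_i|\ge2$, possibly empty, such
that
$$\frac1u=\frac1{x_1}+\cdots+\frac1{x_k}+\frac1{u'},\qquad
u'=\pm ux_1\cdots x_k .$$
We call $k$ its \emph{length} and $u'$ its \emph{end}. An expansion of
$u$ followed by an expansion of $u'$ is again an expansion of $u$. For
$|u|\ge3$ there are two expansions of length one:
\begin{equation}\label{one}
(u+1)\ \text{ with end } u(1+u),\qquad (u-1)\ \text{ with end } u(1-u).
\end{equation}
One more term turns an expansion into a solution.

\begin{lemma}\label{close}
Let $(x_1,\ldots,x_{k-1})$ be an expansion of $t$ with end
$u=\varepsilon tx_1\cdots x_{k-1}$, where $\varepsilon=\pm1$. Suppose
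that $(u,s)=1$ and $|u|\ge|s|+2$. Put $x_k=u-\varepsilon s$ and
$X=x_1\cdots x_k$. Then $|x_k|\ge2$, $(tX,s)=1$ and
\begin{equation}\label{closed}
t\sum_{i=1}^k\frac X{x_i}-X=s .
\end{equation}
\end{lemma}

\begin{proof}
The first two claims are clear. We have $1/u=1/x_k-s/(tX)$. Insert this
in the expansion and multiply by $tX$.
\end{proof}

In particular, $x_1,\ldots,x_k$ solve \eqref{sys} with parameters
$(t,s)$ if $t>0$, and with parameters $(-t,-s)$ if $t<0$.

We use a signed form of the familiar two-term extension of a solution
(compare \cite{BBBG}, \cite{BH}). Put
$$\Phi(u,D)=-u(u+D)\Big(u+\frac{u^2-1}D\Big).$$
Let $|u|\ge3$ and $DE=u^2-1$. Then $x=u+D$ and $y=u+E$ satisfy
$xy-u(x+y)=-1$. Hence $xy\ne0$ and
$$\frac1u=\frac1x+\frac1y+\frac1{\Phi(u,D)}.$$
If one of $x,y$ is $\pm1$, then the other is $\mp1$. In every other
case $(x,y)$ is an expansion of $u$ with end $\Phi(u,D)$. If $u$ is odd
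and $D,E$ are even, then this end is odd.

Two special cases are needed. First, suppose that an integer $d\ge3$
divides both $D$ and $E$, and that $u\equiv\pm1\pmod d$. Then
$x\equiv y\pmod d$, so $(x,y)$ is an expansion, and
\begin{equation}\label{keep}
\Phi(u,D)\equiv-u\pmod d .
\end{equation}
Second, let $u=1+A$ with $A$ even and $|A|\ge4$, and take $D=-2$. This
gives the expansion $(A-1,\,1-A^2/2)$. Its end $\psi(u)$ is odd and
satisfies
\begin{gather}
\psi(u)-1=\tfrac12A^2(A^2-3),\label{psi1}\\
2\psi(u)=u(u-2)(A^2-2),\qquad
8(\psi(u)-2)=(2A^2-3)^2-17.\label{psi2}
\end{gather}

By \eqref{psi1}, the map $\psi$ at least doubles the exponent of every
odd prime in $u-1$. Once these exponents are large, \eqref{keep} gives
a wide choice of divisors $D$ for which none of the primes is lost. We
shall use this freedom to gain new primes. They are taken from the set
provided by the following sieve result of Heath-Brown.

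\begin{theoremA}[{a special case of \cite[Lemma 1]{HB}}]
For large $Y$ there are $\gg Y/(\log Y)^2$ primes $q\le Y$ such that
$q\equiv3\pmod{272}$ and every prime factor of $(q-1)/2$ exceeds
$q^{1/4}$.
\end{theoremA}

In the rest of this section $Y$ is a sufficiently large integer, and
$\cQ$ is the set of primes in Theorem A that exceed $\sqrt Y$. Implied
constants are absolute unless indicated otherwise. Since
$272=16\cdot17$, the numbers $-1$, $2$ and $17$ are quadratic
nonresidues modulo every $q\in\cQ$. Put
$$\beta(u)=\#\{q\in\cQ: q\mid u(u-2)\}.$$
By \eqref{psi2} we have
\begin{equation}\label{beta}
\beta(\psi(u))\le\beta(u).
\end{equation}

\begin{lemma}\label{hit}
Let $q\in\cQ$ and $u,a,b\in\F_q^*$. Then there are
$\xi,\eta\in\F_q^*$ with
$$\Phi(\Phi(u,a\xi^2),b\eta^2)=1 .$$
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{quad}
-D\,(\Phi(u,D)-z)=u^2D^2+(2u^3-u+z)D+u^2(u^2-1).
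\end{equation}
The discriminant of this quadratic in $D$ is
$$\Delta_u(z)=z^2+2(2u^3-u)z+u^2 .$$
Regard $v=\Phi(u,a\xi^2)$ as a rational function of $\xi$. If
$z\in\overline{\F}_q$ and $\Delta_u(z)\ne0$, then \eqref{quad} has a
simple nonzero root, and so $v-z$ has a simple zero. The polynomial
$\Delta_u$ has at most two roots. It cannot vanish at both $1$ and
$-1$, because $u^2\ne-1$.

Put $C(v)=\Delta_v(1)=(v+1)(4v^2-3v+1)$. As $q>7$, the numbers $1$,
$-1$ and the two roots of $4z^2-3z+1$ are distinct. Therefore each of
the functions
$$C(v),\qquad v^2-1,\qquad C(v)(v^2-1)=(v+1)^2(v-1)(4v^2-3v+1)$$
of $\xi$ has a simple zero. Their degrees are bounded. By Weil's bound
\cite[Theorem 11.23]{IK}, the sum of the Legendre symbols of each of
them is $O(\sqrt q)$. Hence for $q/4+O(\sqrt q)$ values of $\xi$ the
element $C(v)$ is a nonzero square and $v^2-1$ is a nonsquare. At most
four values give $v=0$, so we can fix such a $\xi$ with $v\ne0$.

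By \eqref{quad}, the equation $\Phi(v,D)=1$ now has two roots
$D\in\F_q^*$, and their product is $v^2-1$. So one root is a square and
the other is not. One of them has the form $b\eta^2$.
\end{proof}

The next lemma forms products that are $1$ modulo a large integer, an
idea familiar from the construction of Carmichael numbers \cite{AGP}.
The second half of its proof is the argument of Matthews \cite{Mat} and
of Gupta and Murty \cite{GM}.

\begin{lemma}\label{kernel}
Let $B$ be a product of $N$ distinct primes not exceeding $Y$, where
$800\le N\le Y^{1/100}$. Let $L\le Y^{N/800}$ be a positive integer
coprime to $B$. Then there are positive rationals
$\gamma_1,\ldots,\gamma_4\equiv1\pmod L$ such that

(a) they are composed of disjoint sets of prime factors of $B$, with
exponents of absolute value at most $Y^{1/100}$;

(b) for all but $O(Y^{31/32})$ primes $q\in\cQ$, we have $q\nmid B$,
and the subgroup of $\F_q^*$ generated by the $\gamma_i$ has more than
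$Y^{3/4}$ elements and contains all squares.
\end{lemma}

\begin{proof}
Divide the prime factors of $B$ into four sets, each with at least
$N/8$ elements. In each set, form all products with exponents in
$[0,Y^{1/100}]$. There are more than $Y^{N/800}\ge L$ of them, so two
are congruent modulo $L$. Let $\gamma_i$ be their quotient. Then (a)
holds, and the $\gamma_i$ are multiplicatively independent. The
logarithms of their numerators and denominators are at most
$Y^{1/50}\log Y\le Y^{1/32}$.

Put $J=\lfloor Y^{3/16}\rfloor$. Suppose that $q\nmid B$ and that the
subgroup has at most $Y^{3/4}<(J+1)^4$ elements. Then $q$ divides the
numerator of $\gamma_1^{e_1}\cdots\gamma_4^{e_4}-1$ for some nonzero
vector with $|e_i|\le J$. There are $O(J^4)$ such numerators. Each is
nonzero and has $O(JY^{1/32})$ prime factors. So there are
$O(Y^{31/32})$ such primes $q$.

For any other $q\in\cQ$ with $q\nmid B$, the index of the subgroup is
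less than $q^{1/4}$. By the definition of $\cQ$, it is $1$ or $2$.
\end{proof}

We come to the main step. Put $M=Y^2$.

\begin{lemma}\label{round}
Let $B$ and $N$ be as in Lemma \ref{kernel}, with $B$ odd. Let $u$ be
odd, with $|u|\ge3$, $u\equiv1\pmod{B^{10M}}$ and
$\beta(u)\le|\cQ|/2$. Then $u$ has an expansion of length $4$ whose end
$u_2$ is odd and satisfies
$$u_2\equiv1\pmod{BL},\qquad \beta(u_2)\le\beta(u)+O(Y^{31/32}).$$
Here $L$ is a product of $W=\lfloor N/800\rfloor$ distinct primes of
$\cQ$ that do not divide $B$.
\end{lemma}

\begin{proof}
Let $\delta_1,\delta_2$ be positive rationals composed of prime factors
of $B$, with exponents of absolute value at most $M$. Put
$$D_1=2B^{5M}\delta_1,\quad u_1=\Phi(u,D_1),\qquad
D_2=2B^{2M}\delta_2,\quad u_2=\Phi(u_1,D_2).$$
Both $D_1$ and $(u^2-1)/D_1$ are multiples of $2B^{4M}$. By
\eqref{keep}, $u_1$ is odd and $u_1\equiv-1\pmod{B^{4M}}$. Hence both
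$D_2$ and $(u_1^2-1)/D_2$ are multiples of $2B^M$. Thus every such
choice of $\delta_1,\delta_2$ gives an expansion of length $4$, whose
end $u_2$ is odd and congruent to $1$ modulo $B$. For an odd prime
$q\nmid B$, the residue of $u_2$ modulo $q$ depends only on the
residues of $u$, $\delta_1$ and $\delta_2$.

We start with $\delta_1=\delta_2=1$ and modify these numbers $W+1$
times. Each time they are multiplied by numbers
$\gamma_1^{e_1}\cdots\gamma_4^{e_4}$, with $\gamma_i$ from Lemma
\ref{kernel} and $0\le e_i\le Y$. The exponents in $\delta_1,\delta_2$
therefore never exceed $(W+1)Y^{1+1/100}\le M$ in absolute value.

Let $0\le j<W$. Suppose that we have found distinct primes
$q_1,\ldots,q_j\in\cQ$, not dividing $B$, and have arranged that
$u_2\equiv1$ modulo $L_j=q_1\cdots q_j$. Apply Lemma \ref{kernel} with
the modulus $L_j$. Since $|\cQ|\gg Y/(\log Y)^2$ and
$\beta(u)\le|\cQ|/2$, there is a prime $q_{j+1}\in\cQ$ that does not
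divide $uBL_j$ and modulo which the group generated by the $\gamma_i$
contains all squares. By Lemma \ref{hit} we can multiply $\delta_1$ and
$\delta_2$ by elements of this group so that
$u_2\equiv1\pmod{q_{j+1}}$. The congruence modulo $L_j$ is preserved,
because $\gamma_i\equiv1\pmod{L_j}$. After $W$ steps we have
$u_2\equiv1\pmod L$, where $L=L_W$.

It remains to control $\beta(u_2)$. Apply Lemma \ref{kernel} with the
modulus $L$. Multiply each of $\delta_1,\delta_2$ by a number
$\gamma_1^{e_1}\cdots\gamma_4^{e_4}$, choosing the eight exponents
independently and uniformly from $\{1,\ldots,J\}$, where
$J=\lfloor Y^{3/16}\rfloor$. This preserves $u_2\equiv1\pmod L$.

Let $q\in\cQ$ be a prime that does not divide $u$ and is not
exceptional in Lemma \ref{kernel}(b). Some $\gamma_i$ has order greater
than $J$ modulo $q$. Hence each of $D_1,D_2$ lies in any given class
modulo $q$ with probability at most $1/J$. By \eqref{quad}, at most two
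classes of $D_1$ give $q\mid u_1$. If $q\nmid u_1$, then at most four
classes of $D_2$ give $q\mid u_2(u_2-2)$. So $q\mid u_2(u_2-2)$ with
probability at most $6/J$. The expected value of $\beta(u_2)$ is thus
at most $\beta(u)+O(Y^{31/32})+6Y/J$, and some choice of the exponents
does at least as well. This proves Lemma \ref{round}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
We construct expansions of $t=-r$. Note that $t-1$ is even and
$|t-1|\ge4$. If $A$ is even and $|A|\ge4$, then $A^2-3$ is odd, greater
than $3$ and not divisible by $9$. So it has a prime factor $p\ge5$,
and $p\nmid A$. By \eqref{psi1}, after $800$ applications of $\psi$ we
reach an end $u\equiv1\pmod B$, where $B$ is a product of $800$
distinct odd primes. Both $u$ and $B$ depend only on $r$. Let $Y$ be
large in terms of $r$. Then these primes are at most $Y$, and
$\beta(u)=O_r(1)$.

Now repeat the following procedure. Apply $\psi$ exactly
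$\lceil\log_2(10M)\rceil$ times, so that $u\equiv1\pmod{B^{10M}}$. If
the number $N$ of prime factors of $B$ exceeds $Y^{1/100}$, stop.
Otherwise apply Lemma \ref{round}, and replace $u$ and $B$ by $u_2$ and
$BL$.

Each repetition multiplies $N$ by at least $1+1/1600$, so there are
$O(\log Y)$ repetitions. By \eqref{beta} and Lemma \ref{round}, at
every stage
$$\beta(u)\le O_r(1)+O(Y^{31/32}\log Y)\le|\cQ|/2 .$$
Hence Lemma \ref{round} is always applicable. When the procedure stops,
we have an expansion of $-r$ of length at most $C(\log Y)^2$, with $C$
absolute. Its end satisfies $u\equiv1\pmod{B^{10M}}$, and $B$ has
$N>Y^{1/100}$ prime factors.

Given a large $n$, take $Y=\lfloor\exp\sqrt{(n-3)/C}\rfloor$. For each
of the $2^N$ positive divisors $d$ of $B$, append the two-term
expansion with $D=2Bd$. Use \eqref{one} to bring the length up to
$n-1$, and apply Lemma \ref{close} with $-s$ in place of $s$. We obtain
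$2^N$ different ordered solutions of \eqref{sys}. Therefore
$$V_n(r,s)\ge\frac{2^{Y^{1/100}}}{n!}\ge\exp(\exp(c\sqrt n))$$
for $c=1/(200\sqrt C)$ and all large $n$. Theorem \ref{thm1} is proved.
\end{proof}

\section{Proof of Theorem \ref{thm2}}

In this section we use only \emph{positive} expansions, in which the
starting value, the terms and the end are all positive. Put
$f(y)=y(y+1)$. Iterating the first expansion in \eqref{one} gives the
\emph{Sylvester expansion}
$$(y+1,\ f(y)+1,\ \ldots,\ f^{k-1}(y)+1)$$
of any $y\ge1$, with end $f^k(y)$. Here $f^k$ is the $k$th iterate.

The periodicity of $f$ modulo primes was used in \cite{BB} and
\cite{Sun} to find infinitely many places at which one can leave a
Sylvester expansion. We need to leave it in such a way that we can do
so again after a bounded number of terms. This is achieved with the
help of two auxiliary primes.

\begin{lemma}\label{primes}
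There are pairs of primes $\ell>m$, with $m$ arbitrarily large, such
that $\ell\equiv11\pmod{12}$, $m\equiv5\pmod{12}$, and each is a
primitive root modulo every power of the other.
\end{lemma}

\begin{proof}
Let $X\to\infty$. Let $\cL$ be the set of primes
$\ell\equiv11\pmod{12}$ in $(2X,4X]$, and let $\cM$ be the set of
primes $m\equiv5\pmod{12}$ in $(X,2X]$. Put
$$\sigma(q)=\sum_{p\mid q-1,\ p\ge5}\frac1p .$$
Use the Siegel--Walfisz theorem for $p\le(\log X)^2$. For larger $p$,
use the trivial bound $4X/p$ for the number of primes $q\le4X$ with
$p\mid q-1$. It follows that the mean of $\sigma$ over either set tends
to $\sum_{p\ge5}1/(p(p-1))$, which is less than $1/4$.

Let $\mathcal A$ be $\cL$ or $\cM$. The large sieve
\cite[Theorem 7.13]{IK}, applied to products of two elements of
$\mathcal A$, gives
$$\sum_{\substack{q\le4X\\ q\text{ prime}}}\
\sum_{\substack{\chi\bmod q\\ \chi\ne\chi_0}}
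\Big|\sum_{a\in\mathcal A}\chi(a)\Big|^4\ll X^2|\mathcal A|^2 .$$
So for all but $O(X^{1/2})$ primes $q\le4X$, each of these character
sums is at most $X^{-1/10}|\mathcal A|$ in absolute value. For such $q$
and for $d\mid q-1$, the proportion of $d$th power residues modulo $q$
in $\mathcal A$ is $1/d+O(X^{-1/10})$.

By M\"obius inversion, for almost all $m\in\cM$ the proportion of
primitive roots modulo $m$ in $\cL$ is
$$\frac{\varphi(m-1)}{m-1}+o(1)\ge\frac{1-\sigma(m)}2+o(1).$$
Thus $\ell$ is a primitive root modulo $m$ for a proportion at least
$3/8+o(1)$ of the pairs in $\cL\times\cM$. For these pairs $m$ is a
quadratic nonresidue modulo $\ell$, by quadratic reciprocity. If $m$ is
not a primitive root modulo $\ell$, then it is a $p$th power residue
for some prime $p\ge5$ dividing $\ell-1$. This happens for a proportion
at most $1/4+o(1)$ of all pairs. So a proportion at least $1/8+o(1)$ of
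the pairs are primitive roots of each other.

Finally, let $q\in\cL\cup\cM$, and suppose that $K$ primes $a\le4X$
satisfy $a^{q-1}\equiv1\pmod{q^2}$. Their products in pairs give
$K(K+1)/2$ solutions of this congruence below $16q^2$. There are at
most $16q$ such solutions, so $K\ll\sqrt X$. After discarding
$o(|\cL||\cM|)$ pairs, each prime is therefore a primitive root modulo
the square of the other, and hence modulo all its powers.
\end{proof}

Fix such primes with $\ell>m>r+1$. The polynomial $y^2+y+1$ has no root
modulo either of them. Hence, for $p\in\{\ell,m\}$,
\begin{equation}\label{alive}
p\nmid y(y+1)\quad\Longrightarrow\quad p\nmid f(y)(f(y)+1).
\end{equation}
The next lemma is a simple instance of the lifting of cycles in
$p$-adic dynamics (see \cite{FL}).

\begin{lemma}\label{wait}
There are an integer $Q=f^k(r)$ with $\ell\nmid Q$, an iterate $F=f^T$
with $T\ge1$, and an integer $e\ge2$ with the following properties.

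(a) $F$ maps $Q+\ell^e\Z$ into itself.

(b) Let $y,\xi\in Q+\ell^e\Z$, $h\ge e$ and $g\ge1$. If
$F^j(y)\equiv w\pmod{m^g}$ for infinitely many $j$, then infinitely
many of these $j$ also satisfy $F^j(y)\equiv\xi\pmod{\ell^h}$.
\end{lemma}

\begin{proof}
Choose $k\ge1$ so that $Q=f^k(r)$ is periodic modulo $\ell^2$, with
period $T_1$, say. By \eqref{alive}, $\ell\nmid Q$. Since
$2f'(f(y))=(2y+1)^2+1$ and $\ell\equiv3\pmod4$, the derivative
$(f^{T_1})'(Q)$ is coprime to $\ell$. Put $T=T_1\ell(\ell-1)$. Then
$$F(Q)\equiv Q,\qquad F'(Q)\equiv1\pmod{\ell^2}.$$
Let $\nu$ be the $\ell$-adic valuation, and put $e=\nu(F(Q)-Q)$. This
is finite because $F(Q)>Q$. Clearly (a) holds.

For distinct $y,y'\in Q+\ell^e\Z$, Taylor's formula gives
$$\frac{F(y')-F(y)}{y'-y}\equiv1\pmod{\ell^2},$$
and the same follows for every iterate $G$ of $F$. Taking $y'=Q$, we
see that $\nu(F(y)-y)=e$ on the whole class. By telescoping,
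$$G^i(y)-y=(G(y)-y)\,z\quad\text{with } z\equiv i\pmod{\ell^2}.$$
Apply this with $\ell\nmid i$, and then repeatedly with $i=\ell$. We
obtain $\nu(F^j(y)-y)=e+\nu(j)$ for all $j\ge1$. Hence $F$ permutes
cyclically the $\ell^{h-e}$ classes modulo $\ell^h$ in $Q+\ell^e\Z$.

Above a cycle of a polynomial modulo $m^i$, the length of a cycle
modulo $m^{i+1}$ is larger by an integer factor of at most $m$. As
$m<\ell$, the eventual period of $F^j(y)$ modulo $m^g$ is coprime to
$\ell$. Now (b) follows from the Chinese remainder theorem.
\end{proof}

Fix $b\ge1$ with $m^b\equiv-Q^2\pmod{\ell^e}$, and put
$$\cG=\{y\ge1: y\equiv Q\ (\mathrm{mod}\ \ell^e),\ m\nmid y(y+1)\}.$$
Then $Q\in\cG$ and $F(\cG)\subseteq\cG$.

\begin{lemma}\label{leave}
Let $w$ be an integer with $m\nmid w(w+1)$. There are $a,h\ge e$ and
$\xi\in Q+\ell^e\Z$ such that every positive integer $y$ with
$$y\equiv w\pmod{m^{b+1}},\qquad y\equiv\xi\pmod{\ell^h}$$
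has a positive expansion of length $4$ that contains the term
$y+\ell^a$ and has its end in $\cG$.
\end{lemma}

\begin{proof}
Since $\ell\not\equiv1\pmod m$, we can choose $a\in\{e,e+1\}$ with
$m\nmid w+\ell^a$. For an exponent $d\ge1$ to be chosen below, put
$$(R_0,R_1,R_2,R_3,R_4)=(1,\ell^a,m^b,\ell^d,1),$$
$$P_0=y,\qquad x_i=\frac{P_{i-1}+R_i}{R_{i-1}},\qquad
P_i=P_{i-1}x_i\quad(1\le i\le4).$$
Then $R_{i-1}/P_{i-1}=1/x_i+R_i/P_i$, so that
$1/y=\sum_{i=1}^41/x_i+1/P_4$. The $x_i$ and $P_i$ are polynomials in
$y$ over $\Z[1/(\ell m)]$, and they are positive for $y>0$. We have to
make the $x_i$ integral at $m$ and at $\ell$, and to ensure that
$P_4\in\cG$.

We first work in the ring $\Z_m$ of $m$-adic integers. There $x_1$,
$x_2$ and $P_2$ are units, and the residue $w_2$ of $P_2$ modulo
$m^{b+1}$ is determined by $w$ and $a$. As $m\ge5$, there is an integer
$z$ with $-z(w_2z+1)\not\equiv0,-1\pmod m$. Since $\ell$ is a primitive
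root, we can choose $d$ with
$$\ell^d\equiv-w_2+m^bz\pmod{m^{b+1}}.$$
Then $x_3,x_4\in\Z_m$, $x_3\equiv z\pmod m$ and
$$P_4=\frac{P_3(P_3+1)}{\ell^d}\equiv-z(w_2z+1)\not\equiv0,-1\pmod m .$$

In $\Z_\ell$ we solve the recursion backwards. Put $\pi_4=Q$. By
Hensel's lemma there are successively units
$\pi_3,\pi_2,\pi_1,\pi_0\in\Z_\ell$ with
\begin{align*}
\pi_3(\pi_3+1)&=\ell^d\pi_4,& \pi_3&\equiv-1\pmod\ell,\\
\pi_2(\pi_2+\ell^d)&=m^b\pi_3,& \pi_2&\equiv Q\pmod\ell,\\
\pi_1(\pi_1+m^b)&=\ell^a\pi_2,& \pi_1&\equiv-m^b\pmod\ell,\\
\pi_0(\pi_0+\ell^a)&=\pi_1,& \pi_0&\equiv Q\pmod\ell.
\end{align*}
Indeed, since $-m^b\equiv Q^2\not\equiv0\pmod\ell$, each stated residue
is a simple root of its equation modulo $\ell$. The last two equations
give $\pi_0^2\equiv\pi_1\equiv-m^b\equiv Q^2\pmod{\ell^e}$, and hence
$\pi_0\equiv Q\pmod{\ell^e}$.

At $y=\pi_0$ we have $x_i=\pi_i/\pi_{i-1}\in\Z_\ell$ and $P_4=Q$. By
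continuity there is an $h\ge e$ such that $x_i\in\Z_\ell$ and
$P_4\equiv Q\pmod{\ell^e}$ whenever $y\equiv\pi_0\pmod{\ell^h}$. Any
integer $\xi\equiv\pi_0\pmod{\ell^h}$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Write the terms of a positive expansion in increasing order. They are
larger than its starting value and do not exceed its end. So, when two
expansions are joined, the first is an initial segment of the result.
We say that two expansions \emph{diverge} if neither is an initial
segment of the other. This property persists when they are extended.

We claim that there is a constant $K$ such that every $y\in\cG$ has two
diverging expansions of length at most $K$ with ends in $\cG$.

Let $w\in[1,m^{b+1}]$ be a residue that occurs infinitely often in the
sequence $F^j(y)$ modulo $m^{b+1}$. Then $m\nmid w(w+1)$. Take
$a,h,\xi$ from Lemma \ref{leave}. By Lemma \ref{wait} there is a least
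$j\ge\ell^a$ such that $y'=F^j(y)$ satisfies both congruences of Lemma
\ref{leave}. The first expansion is the Sylvester expansion from $y$ to
$y'$, followed by the four terms of that lemma. The second is the
Sylvester expansion of $y$ of length $(j+4)T$. Both ends lie in $\cG$.

Since $y'>\ell^a$, the term $y'+\ell^a$ lies strictly between the
consecutive Sylvester terms $y'+1$ and $f(y')+1$. The second expansion
is at least as long as the first. Hence the two diverge.

We may choose $w$ as a function of $y$ modulo $m^{b+1}$, and $a,h,\xi$
as functions of $w$. Let $H$ be the largest value of $h$. Then $j$
depends only on $y$ modulo $m^{b+1}\ell^H$, so it is bounded. This
proves the claim.

As in \cite[Section 4]{CEJ}, joining expansions now multiplies the
number of choices. Start with the Sylvester expansion from $r$ to
$Q=f^k(r)$, apply the claim $\lfloor(n-1-k)/K\rfloor$ times, and add
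Sylvester terms until the length is $n-1$. The expansions so obtained
are all different. For large $n$, Lemma \ref{close} appends to each of
them the term $u-s$, where $u$ is its end, and this term exceeds all
the others. Therefore
$$U_n(r,s)\ge2^{\lfloor(n-1-k)/K\rfloor},$$
and Theorem \ref{thm2} follows.
\end{proof}

\section{Proof of Theorem \ref{thm3}}

\begin{proof}[Proof of Theorem \ref{thm3}]
Suppose first that $V_n(1,s)$ is infinite. Choose a sequence of
distinct solutions along which each $x_i$ is either constant or tends
to infinity in absolute value. The integer in \eqref{unit} converges to
the sum of the reciprocals of the constant terms. These terms are
pairwise coprime and have absolute value at least $2$, so their
reciprocals can add up to an integer only if there are none. Thus the
integer in \eqref{unit} is eventually $0$, that is,
$$\sum_{i=1}^n\frac{x_1\cdots x_n}{x_i}=s .$$
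If $s$ is even, then all $x_i$ are odd, and so $n$ is even.

For the converse, it is enough to find arbitrarily large integers $t$
that have an expansion of length $n-2$ with end coprime to $s$. Indeed,
apply Lemma \ref{close} with $-s$ in place of $s$. By \eqref{closed},
the numbers $-t,x_1,\ldots,x_{n-1}$ then solve \eqref{sys} with
parameters $(1,s)$.

If $s$ is odd, take a large $t\equiv2\pmod s$ and use the two
expansions \eqref{one} alternately, beginning with the second. The ends
are congruent to $-2,2,-2,\ldots$ modulo $s$, so they are coprime to
$s$.

If $n$ is even, take a large $t\equiv1\pmod{2s}$ and apply $\psi$
exactly $(n-2)/2$ times. By \eqref{psi1}, the end is congruent to $1$
modulo $2s$. Theorem \ref{thm3} is proved.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGP} W. R. Alford, A. Granville and C. Pomerance, There are
infinitely many Carmichael numbers, Ann. of Math. (2) 139 (1994),
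703--722.

\bibitem{BBBG} D. Borwein, J. M. Borwein, P. B. Borwein and
R. Girgensohn, Giuga's conjecture on primality, Amer. Math. Monthly 103
(1996), 40--50.

\bibitem{BB} L. Brenton and R. R. Bruner, On recursive solutions of a
unit fraction equation, J. Austral. Math. Soc. Ser. A 57 (1994),
341--356.

\bibitem{BH} L. Brenton and R. Hill, On the Diophantine equation
$1=\sum1/n_i+1/\prod n_i$ and a class of homologically trivial complex
surface singularities, Pacific J. Math. 133 (1988), 41--67.

\bibitem{CJ} Z. Cao and C. Jing, On the number of solutions of Zn\'am's
problem, J. Harbin Inst. Tech. 30 (1998), 46--49.

\bibitem{CEJ} Y.-G. Chen, C. Elsholtz and L.-L. Jiang, Egyptian
fractions with restrictions, Acta Arith. 154 (2012), 109--123.

\bibitem{Els} C. Elsholtz, Egyptian fractions with odd denominators,
Q. J. Math. 67 (2016), 425--430.

\bibitem{FL} A. Fan and L. Liao, On minimal decomposition of $p$-adic
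polynomial dynamical systems, Adv. Math. 228 (2011), 2116--2144.

\bibitem{GM} R. Gupta and M. R. Murty, A remark on Artin's conjecture,
Invent. Math. 78 (1984), 127--130.

\bibitem{HB} D. R. Heath-Brown, Artin's conjecture for primitive roots,
Quart. J. Math. Oxford (2) 37 (1986), 27--38.

\bibitem{IK} H. Iwaniec and E. Kowalski, Analytic Number Theory, Amer.
Math. Soc., Providence, RI, 2004.

\bibitem{Kon} S. V. Konyagin, Double exponential lower bound for the
number of representations of unity by Egyptian fractions, Math. Notes
95 (2014), 277--281.

\bibitem{Lag} J. C. Lagarias, Cyclic systems of simultaneous
congruences, Int. J. Number Theory 6 (2010), 219--245;
arXiv:0712.3954.

\bibitem{Mat} C. R. Matthews, Counting points modulo $p$ for some
finitely generated subgroups of algebraic groups, Bull. London Math.
Soc. 14 (1982), 149--154.

\bibitem{OAI} OpenAI, Short Egyptian fractions, preprint, 2026.

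\bibitem{Sandor} C. S\'andor, On the number of solutions of the
Diophantine equation $\sum_{i=1}^n1/x_i=1$, Period. Math. Hungar. 47
(2003), 215--219.

\bibitem{Sun} Q. Sun, On a problem of \v S. Zn\'am, Sichuan Daxue
Xuebao (1983), no. 4, 9--12.

\end{thebibliography}

\end{document}
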